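\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbf{x}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\title{One Syzygy and the Space of Cameras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pictures taken by $n$ cameras are related by the polynomials in their
multiview ideal. Aholt, Sturmfels and Thomas proved that, for $n \geq 3$,
these ideals are dense in a component of dimension $11n-15$ of a multigraded
Hilbert scheme. We give a short elementary proof, valid in every
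characteristic. The tangent space at a general multiview ideal is bounded
by means of a single identity among four binomials.
\end{abstract}
\maketitle

\section{Introduction}

In {\em multiview geometry} \cite{HZ}, a photograph is a linear projection
from $\PP^3$ to $\PP^2$. We work over an algebraically closed field $K$.
A {\em camera} is a $3 \times 4$-matrix $A_i$ of rank $3$, and its kernel is
its {\em focal point} $f_i \in \PP^3$. Let $U \subset (K^{3 \times 4})^n$
be the open set of configurations $A = (A_1,\ldots,A_n)$ of $n \geq 2$ cameras
whose focal points are pairwise distinct. We grade the polynomial ring
$S = K[x_1,y_1,z_1,\ldots,x_n,y_n,z_n]$ by giving $x_i,y_i,z_i$ the degree
$e_i \in \ZZ^n$. The {\em multiview ideal} $J_A \subset S$ is generated by
the homogeneous polynomials that vanish on the image of
$$ \PP^3 \,\dashrightarrow\, (\PP^2)^n, \qquad
\XX \,\mapsto\, (A_1\XX,\ldots,A_n\XX). $$
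Throughout, ``homogeneous'' in $S$ refers to the $\ZZ^n$-grading.

For every $A \in U$, the Hilbert function of $S/J_A$ turns out to be
\begin{equation}
\label{eq:h}
h(u) \,=\, \binom{|u|+3}{3} - \sum_{i=1}^n \binom{u_i+2}{3},
\qquad \hbox{where } |u| = u_1+\cdots+u_n .
\end{equation}
Thus $J_A$ is a point on the multigraded Hilbert scheme $\HH_n$ attached
to~$h$. The closure of the set of these points is the
{\em compactified camera space} $\Gamma_n$. The main theorem of Aholt,
Sturmfels and Thomas \cite[Theorem 6.3]{AST} says that $\Gamma_n$ is an
irreducible component of $\HH_n$ when $n \geq 3$. Our aim is a simpler proof.

The argument in \cite{AST} obtains (\ref{eq:h}) from a generic initial ideal,
degenerates collinear cameras in two steps to a second monomial ideal, and
finds a basis of the tangent space there by a case analysis. Two later papers
treat the analogous question for Grothendieck's Hilbert scheme. Lieblich and
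Van Meter \cite{LVM} use the deformation theory of blow-ups of $\PP^3$ to show
that the whole moduli space of cameras with distinct focal points is open in
that scheme. Ito, Miura and Ueda \cite{IMU} study projections in arbitrary
dimension, in characteristic zero, by way of vector bundles and degeneracy loci.
The proof below needs no Gr\"obner bases, degenerations, blow-ups or
cohomology, and it does not need generators for $J_A$. Apart from basic
algebraic geometry, we quote only the existence of $\HH_n$ and the general
formula for its tangent spaces \cite{HS}.

Section 2 derives (\ref{eq:h}) by restricting forms to a plane.
Section 3 contains the new step. A tangent vector at a general $J_A$ is
determined by its values on $2n-3$ bilinear forms. One syzygy then leaves
$7$ parameters for the first two cameras and $11$ for each further camera.
In Section 4 we compare the total $7+11(n-2) = 11n-15$ with the dimension
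of $\Gamma_n$, as is done in \cite{AST}, and we obtain the main result
(Theorem~\ref{thm:main}).

\section{The Hilbert Function}

Fix $A \in U$. Let $T$ be the coordinate ring of $\PP^3$, and let
$W_i \subset T_1$ be the three-dimensional space of linear forms that vanish
at $f_i$. The substitution $(x_i,y_i,z_i)^T \mapsto A_i\XX$ is a ring
homomorphism $\pi_A : S \to T$. A homogeneous polynomial lies in $J_A$ exactly
when $\pi_A$ sends it to zero. Since $\pi_A$ maps $S_{e_i}$ isomorphically
onto $W_i$, it gives an identification
\begin{equation}
\label{eq:ident}
(S/J_A)_u \,\,=\,\, W^u \,:=\, W_1^{u_1} W_2^{u_2} \cdots W_n^{u_n}
\,\subseteq\, T_{|u|} \qquad \hbox{for each } u \in \NN^n .
\end{equation}

The dimension of this space was found in \cite[Theorem 3.7]{AST}. Products of
arbitrary spaces of linear forms are studied in \cite{CH} and \cite{CT}, and
the latter paper also uses (\ref{eq:ident}). In our case, Castelnuovo's
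classical method of restriction to a hyperplane suffices.

\begin{theorem}
\label{thm:hilb}
The space $W^u$ equals the space $P_u$ of all forms of degree $|u|$ that vanish
to order at least $u_i$ at $f_i$ for every $i$. Its dimension is $h(u)$.
\end{theorem}

\begin{proof}
Clearly $W^u \subseteq P_u$. We use induction on $d = |u|$, the case $d=0$
being trivial. Suppose $u_i > 0$. Choose $\ell \in W_i$ that vanishes at no
other focal point, and let $\rho : T \to T/\langle \ell \rangle$ be restriction
to the plane $\ell = 0$. Then $\rho(P_u)$ lies in the space $D$ of ternary
forms of degree $d$ that vanish to order at least $u_i$ at $f_i$.
Counting monomials gives
$$ \dim D \,=\, \binom{d+2}{2} - \binom{u_i+1}{2} \,=\, h(u) - h(u-e_i). $$
For $j \neq i$ we have $\ell \notin W_j$, so $\rho(W_j)$ consists of all linear
forms on the plane, while $\rho(W_i)$ consists of those that vanish at $f_i$.
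Hence $\rho(W^u) = D$. The kernel of $\rho$ on $P_u$ is $\ell P_{u-e_i}$.
By induction, this kernel has dimension $h(u-e_i)$ and equals
$\ell\, W^{u-e_i} \subseteq W^u$. Both assertions follow.
\end{proof}

The following notation will be used from now on. For a linear form
$\ell \in W_i$, we write $\ell_i$ for the unique element of $S_{e_i}$ with
$\pi_A(\ell_i) = \ell$. Thus $\pi_A$ acts by erasing subscripts.

\begin{example}[Two cameras]
\label{ex:two}
For $i \neq j$ we have $\dim S_{e_i+e_j} = 9$ and $h(e_i+e_j) = 8$. So, up to
scaling, $J_A$ contains exactly one non-zero form $F_{ij}$ of degree $e_i+e_j$.
Its coefficients make up the {\em fundamental matrix} of \cite{HZ}. If $\ell,m$
is any basis of $W_i \cap W_j$, then we may take
$F_{ij} = \ell_i m_j - m_i \ell_j$. \qed
\end{example}

\section{A Syzygy Among Three Cameras}

We now bound the space of $S$-linear maps $J_A \to S/J_A$ of degree zero.

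\begin{theorem}
\label{thm:tangent}
Let $n \geq 3$ and $A \in U$, and suppose that none of $f_3,\ldots,f_n$ lies
on the line through $f_1$ and $f_2$. Then
$$ \dim_K \Hom_S(J_A, S/J_A)_{\bf 0} \,\,\leq\,\, 11n-15 . $$
\end{theorem}

Let $\varphi$ be such a map. For homogeneous $P \in J_A$, we use
(\ref{eq:ident}) to regard $\varphi(P)$ as a form in $T$ of the same total
degree as $P$. Linearity then reads $\varphi(sP) = \pi_A(s)\varphi(P)$ for
homogeneous $s \in S$. In particular, each $q_{ij} := \varphi(F_{ij})$ is a
quadric on $\PP^3$.

For each $k \geq 3$ we fix coordinates $(a{:}b{:}c{:}w)$ on $\PP^3$ in which
$f_1,f_2,f_k$ are the first three coordinate points. We call them
{\em adapted to $k$}. The spaces $S_{e_1}$, $S_{e_2}$ and $S_{e_k}$ have the
bases $\{b_1,c_1,w_1\}$, $\{a_2,c_2,w_2\}$ and $\{a_k,b_k,w_k\}$.
By Example~\ref{ex:two}, we may take
\begin{equation}
\label{eq:F}
F_{12} = c_1w_2 - w_1c_2, \quad\,
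F_{1k} = w_1b_k - b_1w_k, \quad\,
F_{2k} = a_2w_k - w_2a_k .
\end{equation}
Changing $k$ multiplies $F_{12}$ and $q_{12}$ by a non-zero scalar, which
affects nothing below. The first of our two lemmas says that the quadrics
determine~$\varphi$.

\begin{lemma}
\label{lem:determined}
If $q_{12} = 0$ and $q_{1k} = q_{2k} = 0$ for all $k \geq 3$, then $\varphi = 0$.
\end{lemma}

\begin{proof}
The map $\varphi$ vanishes on the ideal $I \subseteq J_A$ generated by the
forms (\ref{eq:F}) for $k = 3,\ldots,n$. Let $P \in J_A$ be homogeneous.
Modulo $I$ we have $w_1b_k \equiv b_1w_k$ and $w_2a_k \equiv a_2w_k$. After
multiplying $P$ by a power of $w_1w_2$, we can therefore eliminate $a_k$ and
$b_k$. This involves no cameras other than $1,2,k$. We do it for
$k = n,n-1,\ldots,3$, each time in the coordinates adapted to~$k$. Staying in
the last coordinates, we multiply by a power of $w_1$ and eliminate $c_2$
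using $w_1c_2 \equiv c_1w_2$. Each camera $k \geq 3$ now contributes only one
variable, so homogeneity gives
$$ sP \,\,\equiv\,\, t \cdot P'(b_1,c_1,w_1,a_2,w_2) \pmod I , $$
where $P'$ is homogeneous and $s,t$ are products of non-zero elements of the
spaces $S_{e_i}$. In particular, $\pi_A(s)$ and $\pi_A(t)$ are non-zero.

Applying $\pi_A$ shows that $P'(b,c,w,a,w) = 0$. A monomial of given
multidegree in $b_1,c_1,w_1,a_2,w_2$ is determined by the exponents of
$a_2,b_1,c_1$, so no terms of $P'$ cancel when the subscripts are erased.
Hence $P' = 0$ and $sP \in I$. We conclude that $\pi_A(s)\varphi(P) = 0$,
and so $\varphi(P) = 0$.
\end{proof}

The second lemma restricts the quadrics that can occur.

\begin{lemma}
\label{lem:syzygy}
In the coordinates adapted to any $k \geq 3$, the following hold.
\begin{enumerate}
\item The quadric $q_{12}$ lies in the ideal $\langle c,w \rangle$.
\item If $q_{12} = 0$, then $(q_{1k},q_{2k}) = (b\ell + wm,\, -a\ell + wm')$
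for some linear forms $\ell \in \Span\{a,b,c\}$ and $m,m' \in T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cubic $G = c_1a_2b_k - b_1c_2a_k$ lies in $J_A$, because it is homogeneous
and $\pi_A(G) = 0$. Expanding with (\ref{eq:F}) verifies the syzygy
\begin{equation}
\label{eq:syzygy}
w_k\, G \,\,=\,\, a_kb_k\, F_{12} \,+\, c_2a_k\, F_{1k} \,+\, c_1b_k\, F_{2k} .
\end{equation}
Applying $\varphi$ turns this into an equation between quartics in $K[a,b,c,w]$:
\begin{equation}
\label{eq:quartic}
w\, \varphi(G) \,\,=\,\, ab\, q_{12} \,+\, ac\, q_{1k} \,+\, bc\, q_{2k} .
\end{equation}
Thus $ab\,q_{12}$ lies in the prime ideal $\langle c,w \rangle$, and (1) follows.
If $q_{12} = 0$, then (\ref{eq:quartic}) gives $a\,q_{1k} + b\,q_{2k} \equiv 0$
modulo $w$. By unique factorization in $K[a,b,c]$, there is a linear form
$\ell$ in $a,b,c$ with $(q_{1k},q_{2k}) \equiv (b\ell,-a\ell)$ modulo $w$.
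This is~(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
The quadrics in $\langle c,w \rangle$ form a space of dimension~$7$. By
Lemma~\ref{lem:syzygy}\,(1) with $k=3$, the linear map $\varphi \mapsto q_{12}$
has rank at most~$7$. On its kernel, the map
$\varphi \mapsto (q_{1k},q_{2k})_{k=3,\ldots,n}$ is injective, by
Lemma~\ref{lem:determined}. Lemma~\ref{lem:syzygy}\,(2) confines each of these
$n-2$ pairs to a space of dimension $3+4+4 = 11$. The total is at most
$7 + 11(n-2) = 11n-15$.
\end{proof}

\begin{remark}
The ingredients of this count have a history. The binomials
$F_{12},F_{1k},F_{2k},G$ appear in \cite[\S 4]{AST} as the generators of the
toric multiview ideal of three cameras. That $w_kG$ lies in the ideal of the
other three is implicit in a decomposition recorded there and due to Heyden and
{\AA}str{\"o}m \cite[Theorem 5.6]{HA}. Adding cameras one at a time, with two
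fundamental matrices for each, is a standard reconstruction technique
\cite{THP}. The conditions imposed by (\ref{eq:quartic}) are first-order
versions of the classical rank and compatibility conditions on three
fundamental matrices \cite[\S 15.4]{HZ}. The point of Lemma~\ref{lem:syzygy}
is that (\ref{eq:syzygy}) forces them on every $\varphi$, whether or not
$\varphi$ is known to come from moving the cameras. \qed
\end{remark}

\section{The Camera Component}

We use two general facts due to Haiman and Sturmfels
\cite[Theorem 1.1, Corollary 1.2 and Proposition 1.6]{HS}. First, there is a
projective $K$-scheme $\HH_n$ whose points with values in a $K$-algebra $R$ are
the homogeneous ideals $I \subset R \otimes_K S$ such that
$((R \otimes_K S)/I)_u$ is locally free of rank $h(u)$ for all $u \in \NN^n$.
Second, the tangent space of $\HH_n$ at a $K$-point $I$ is
$\Hom_S(I,S/I)_{\bf 0}$.

The matrix of $\pi_A : S_u \to T_{|u|}$ has entries that are polynomials in $A$,
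and by Theorem~\ref{thm:hilb} it has constant rank $h(u)$ on the variety $U$.
Its kernels $(J_A)_u$ therefore form a subbundle of corank $h(u)$ in
$U \times S_u$. So we have a morphism
$$ \gamma \,:\, U \to \HH_n, \qquad A \mapsto J_A . $$
The compactified camera space is the irreducible variety
$\Gamma_n = \overline{\gamma(U)}$. We can now state the theorem of Aholt,
Sturmfels and Thomas.

\begin{theorem}
\label{thm:main}
Let $n \geq 3$. Then $\Gamma_n$ is an irreducible component of $\HH_n$, its
dimension is $11n-15$, and $\HH_n$ is smooth at a general point of $\Gamma_n$.
\end{theorem}

What remains is a lower bound for $\dim \Gamma_n$. It comes from the classical
projective reconstruction theorem (see \cite[\S 10.3]{HZ} and
\cite[Lemma 6.2]{AST}), which we prove in the form that we need.

\begin{lemma}
\label{lem:fibers}
Let $A,B \in U$. Then $J_A = J_B$ if and only if there are $Q \in \GL(4,K)$ and
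$\lambda_1,\ldots,\lambda_n \in K^*$ with $B_i = \lambda_i A_i Q$ for all $i$.
\end{lemma}

\begin{proof}
Rescaling cameras and changing coordinates on $\PP^3$ do not alter the image in
$(\PP^2)^n$, so the condition is sufficient. For the converse we use the
following consequence of unique factorization:
\begin{itemize}
\item[$(*)$] If $\ell,m,\ell',m' \in T_1$ satisfy $\ell m' = m\ell'$, and $\ell,m$
are linearly independent, then $(\ell',m') = \lambda(\ell,m)$ for some
$\lambda \in K$.
\end{itemize}
Suppose $J_A = J_B$. The spaces $W_i$ and the subscript notation refer to $A$.
Choose a basis $a,b,c,w$ of $T_1$ with $W_1 = \Span\{b,c,w\}$ and
$W_2 = \Span\{a,c,w\}$. Since $\pi_B$ kills $c_1w_2 - w_1c_2$, we can use $(*)$
to rescale $B_2$ so that $\pi_B(c_2) = \pi_B(c_1)$ and $\pi_B(w_2) = \pi_B(w_1)$.
The images of $a_2,b_1,c_1,w_1$ under $\pi_B$ now span $T_1$, because $B_1$ and
$B_2$ have distinct focal points. After replacing $B$ by a suitable $BQ$, these
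images are $a,b,c,w$. This means that $B_1 = A_1$ and $B_2 = A_2$.

We have $wT_1 = wW_1 + wW_2 \subseteq W_1W_2$. So for each $\ell \in T_1$ there
is $\tilde\ell \in S_{e_1+e_2}$ with
$\pi_A(\tilde\ell) = \pi_B(\tilde\ell) = w\ell$. For $k \geq 3$ and
$\ell,m \in W_k$, the cubic $\tilde\ell\, m_k - \tilde m\, \ell_k$ lies in
$J_A = J_B$. Applying $\pi_B$ and cancelling $w$ gives
$\ell\,\pi_B(m_k) = m\,\pi_B(\ell_k)$. By $(*)$, the matrix $B_k$ is a scalar
multiple of $A_k$.
\end{proof}

The lemma says that $\gamma$ induces an injective rational map from the quotient
of the Grassmannian ${\rm Gr}(4,3n)$ by the torus $(K^*)^n$. That is the camera
map of \cite[\S 6]{AST}, so our $\Gamma_n$ is the variety defined there.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:fibers}, the non-empty fibers of $\gamma$ are the orbits of
$\GL(4,K) \times (K^*)^n$. The one-dimensional subgroup of elements
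$(t\cdot {\rm Id},\,t^{-1},\ldots,t^{-1})$ acts trivially, so these fibers have
dimension at most $n+15$. Hence $\dim \Gamma_n \geq 12n - (n+15) = 11n-15$.

Choose $A$ as in Theorem~\ref{thm:tangent}, and let $\mathcal{O}$ be the local
ring of $\HH_n$ at the point $J_A \in \Gamma_n$. Then
$$ 11n-15 \,\leq\, \dim \Gamma_n \,\leq\, \dim \mathcal{O}
\,\leq\, \dim_K \Hom_S(J_A,S/J_A)_{\bf 0} \,\leq\, 11n-15 , $$
and equality holds throughout. An irreducible component of $\HH_n$ that
contains $\Gamma_n$ passes through $J_A$, so its dimension is at most
$\dim \mathcal{O} = \dim \Gamma_n$. It therefore equals $\Gamma_n$. Moreover,
$\mathcal{O}$ is regular, so the smooth locus of $\HH_n$ meets $\Gamma_n$ in a
dense open set.
\end{proof}

\begin{remark}
The third camera is needed because it supplies the syzygy (\ref{eq:syzygy}).
For $n=2$ the ideal $J_A = \langle F_{12} \rangle$ is principal, and $q_{12}$
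can be any element of the $8$-dimensional space $W_1W_2$. This agrees with the
description of $\Gamma_2$ in \cite[\S 6]{AST} as a hypersurface in
$\HH_2 \simeq \PP^8$. \qed
\end{remark}

Theorem~\ref{thm:main} requires the tangent space at only one point of
$\Gamma_n$, and we chose a general one. Our calculation does not address
collinear cameras or their degenerations. For the local structure of the
Hilbert schemes at such points we refer to \cite[Lemma 6.5]{AST} and
\cite{LVM}.

\end{document}
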